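\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title{On real and Lie group extensions of distal minimal flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{decthm}{Decomposition Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\so}{\mathbf s}
\newcommand{\ra}{\mathbf r}
\newcommand{\cj}[1]{{}^{#1}}

\begin{document}\allowdisplaybreaks\frenchspacing

\begin{abstract}
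We describe all continuous real cocycles of a distal minimal compact metric flow with an arbitrary compactly generated acting group. Apart from the coboundaries, they come from perturbed Rokhlin skew products over $\R$ or $\Z$. Neither commutativity nor recurrence is assumed. The proof rests on a decomposition theorem which also holds for values in $\R^d$ and in many non-Abelian groups: the skew product splits into closed invariant sets which are generically orbit closures, and the quotient map is open. Among the connected Lie groups this theorem holds precisely for those of polynomial growth. Counterexamples show that compact generation is needed, and that both the Rokhlin form and the Hausdorff property of the quotient fail for values in $\R^2$.
\end{abstract}

\maketitle

\section{Introduction}
A recurrent real cocycle of a minimal rotation either is a coboundary or has a topologically transitive skew product. For tori this goes back to Gottschalk and Hedlund \cite{GH}, and for general rotations to Lema\'nczyk and Mentzen \cite{LM}. Still over rotations, values in $\R^d$ were treated by Atkinson \cite{At}, values in locally compact Abelian groups by Kulagin \cite{Ku}, and values in nilpotent and some other groups in \cite{GrH,HK}. Over a distal minimal homeomorphism the dichotomy fails, and Greschonig \cite{G1} found its replacement: a recurrent real cocycle which is not a coboundary comes from a perturbed Rokhlin skew product. In \cite{G2} he extended this to compactly generated \emph{Abelian} acting groups, assuming that the return times meet every replete semigroup, and he deduced that the prolongations form a continuous partition. To our knowledge this is the most general result for distal flows, and it concerns real values only.

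We remove both commutativity and recurrence from this theorem, and we determine how much of it survives for other groups of values. From the earlier work we take Atkinson's gap argument, and Greschonig's averaging over connected fibres and comparison of null sequences. The new ingredient is a downward induction along the Furstenberg tower, which shows that the prolongations vary continuously near the diagonal.

Throughout, $T$ is a topological group acting continuously on a compact metric space $(X,d)$. The flow $(X,T)$ is \emph{minimal} if all orbits are dense, and \emph{distal} if $\inf_t d(tx,ty)>0$ for $x\neq y$. Let $G$ be a locally compact second countable (l.c.s.) group. We fix a proper left invariant metric on $G$ (cf. \cite{St}) and write $\ell(a)$ for the distance of $a$ from the identity $e$. A \emph{cocycle} is a continuous map $f\colon T\times X\to G$ with $f(tu,x)=f(t,ux)f(u,x)$. Its \emph{skew product} is the action $t(x,a)=(tx,f(t,x)a)$ on $X\times G$, which commutes with the right translations. We call $f$ \emph{transitive} if this action is topologically transitive. For $T=\Z$ we identify $f$ with $f(1,\cdot)$, and $f$ is \emph{recurrent} if the skew product has no wandering open set. Two vector valued cocycles are \emph{cohomologous} if they differ by a \emph{coboundary} $b(tx)-b(x)$ with $b$ continuous. By the Gottschalk--Hedlund theorem, whose proof works for every acting group, a real cocycle of a minimal flow which is bounded along one orbit is a coboundary.

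The \emph{prolongation} $\mc D_f(x,a)$ is the intersection of the sets $\overline{TU}$ over all neighbourhoods $U$ of $(x,a)$. To handle all prolongations at once, we regard $\mc P=X\times G\times X$ as a groupoid. An element $\gamma=(y,a,x)$ has \emph{source} $\so\gamma=x$, \emph{range} $\ra\gamma=y$, \emph{value} $a$, and \emph{size} $|\gamma|=d(x,y)+\ell(a)$. The product is $(z,b,y)(y,a,x)=(z,ba,x)$, and the units are the elements of size zero. Products are written only when they are defined. The size is proper, symmetric, and subadditive. We put
\[
[t,x]=(tx,f(t,x),x),\qquad \mc G=\mc G_f=\overline{\{[t,x]:t\in T,\ x\in X\}}\subset\mc P .
\]
Then $(y,ba)\in\mc D_f(x,a)$ if and only if $(y,b,x)\in\mc G$. The set $\mc G$ is invariant under inversion and under multiplication by the elements $[t,x]$ on either side, but it need not be closed under products.

\begin{defi}
An element $\gamma\in\mc G$ is \emph{stable} if for every sequence $x_j\to\so\gamma$ there are $\gamma_j\in\mc G$ with $\so\gamma_j=x_j$ and $\gamma_j\to\gamma$. A point $x$ is \emph{generic} if every element of $\mc G$ with source $x$ is a limit of elements $[t_j,x]$. A sequence $(t_j,x_j)$ is a \emph{null sequence} of $f$ if $|[t_j,x_j]|\to0$.
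\end{defi}

The first assertion of the next lemma is the topological ergodic decomposition of \cite{AG}.

\begin{lemma}\label{lem:gen}
The generic points form an invariant residual set. Elements of $\mc G$ with a generic source are stable. If $\kappa$ is stable and $\gamma\in\mc G$, then $\kappa\gamma\in\mc G$.
\end{lemma}

\begin{proof}
Let $V$ run through a countable base of $X\times G$. Every point outside the boundaries of the open sets $\{x:(tx,f(t,x))\in V\text{ for some }t\}$ is generic. Invariance is clear. The second assertion follows from the continuity of $[t,\cdot]$. For the third, write $\gamma=\lim[t_j,x_j]$ and choose $\kappa_j\to\kappa$ in $\mc G$ with source $t_jx_j$. Then $\kappa_j[t_j,x_j]\in\mc G$ converges to $\kappa\gamma$.
\end{proof}

\begin{defi}
Let $H$ be an l.c.s. group, $\phi\colon T\times Z\to H$ a transitive cocycle of a flow $(Z,T)$, and $(M,\{\Phi_h:h\in H\})$ a compact metric $H$-flow. The \emph{Rokhlin extension} is the action
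\[
t(z,m)=(tz,\Phi_{\phi(t,z)}m)
\]
on $Z\times M$. Every cocycle $g$ of $M$ gives a cocycle $g(\phi(t,z),m)$ of this action. For $H=G=\R$ its skew product is a \emph{perturbed Rokhlin skew product} in the sense of \cite{G1}, with perturbation $g(h,m)-h$.
\end{defi}

If $Z$ and $M$ are distal and minimal, then the Rokhlin extension is distal and transitive, hence minimal. Four examples mark the limits of what can be proved. The first is a recurrent $\R^2$-valued cocycle without a Rokhlin representation.

\begin{example}\label{ex:rok}
Let $Q$ be a minimal homeomorphism, let $x_1,x_2$ lie on different orbits, and let $n_j\to\infty$. Then for residually many $h$ in the uniform closure of the real coboundaries, the pairs $(h(n_j,x_1),h(n_j,x_2))$ are dense in $\R^2$. Indeed, meeting a given open set is an open condition. It is also dense. The sums of a coboundary are bounded, and for $n_j>N$ we can correct them by the coboundary of $\sum_{|l|<N}(1-|l|/N)\,b\circ Q^l$, where $b$ is supported very near $Q^{n_j}x_1$ and $Q^{n_j}x_2$ and takes the required bounded values there. This coboundary has norm at most $\|b\|/N$.

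Let $\alpha$ be irrational, and let $u$ range over the non-zero rationals in $\T$. By the observation there is a transitive $f_1\colon\T\to\R$ over the rotation by $\alpha$ which has, for each $u$, a sequence of integers $n$ along which $n\alpha\to0$, $f_1(n,0)\to0$, and $f_1(n,u)\to\infty$. The map $Q(x,y)=(x+\alpha,y+f_1(x))$ is distal and minimal on $\T^2$. Applying the observation to $Q$ and these sequences, we find $f_2\colon\T^2\to\R$ such that $f=(f_1,f_2)$ has the following property. For each $u$ there is a null sequence $(n_j,(0,0))$ along which $f(n_j,w)$ is unbounded for $w=(0,u)$ and for all $w=(u,y)$. In particular $f$ is recurrent.

Suppose that $(\pi,\mu)\colon\T^2\to Z\times M$ is a factor map onto a Rokhlin extension, with any group $H$, and that $f$ is cohomologous to $g(\phi(n,\pi w),\mu w)$. Suppose also that $\phi$ stays bounded along the null sequences of $f$, as it does when $g$ is proper. Then the $\pi$-fibre of $(0,0)$ contains none of the points $(u,y)$ and $(0,u)$. By minimality, a horizontal difference between two points of a fibre occurs at every point. So these differences form a closed subgroup of $\T$ without non-zero rationals, which is trivial. The same argument for vertical differences shows that $\pi$ is injective. Thus $M$ is a point and $g$ is a homomorphism. As $\phi$ is transitive, each $g(h)$ is a limit of values $f(n_j,w_j)$ with $d(Q^{n_j}w_j,w_j)\to0$, so its first coordinate is an integer. Hence $f_1$ is cohomologous on $\T^2$ to a constant, which contradicts its transitivity.
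\end{example}

Next, the prolongations of a recurrent $\R^2$-valued cocycle need not form a partition.

\begin{example}\label{ex:curve}
We identify $\R^2$ with $\mathbb C$. Call a periodic $C^1$ function $\theta\colon\R\to\R$ \emph{simple} if $|\theta'|<1$, the mean $v$ of $e^{i\theta}$ is not zero, and the chords $c(s,t)=\int_s^{s+t}e^{i\theta}$ satisfy $|c(s,t)|>1/2$ for $t\geq1$. Fix a smooth $\psi$ with compact support in $(0,1/10)$ such that the curve $u\mapsto\int_0^ue^{i\psi}$ crosses itself transversally. Let $\theta$ be simple, let $L$ be a large multiple of its period, and for $\lambda\in[0,1]$ let $c_\lambda$ denote the chords of $\theta(s)+\lambda\psi(s/L)$. Integration by parts gives, uniformly in all parameters,
\[
c_\lambda(s,t)=v\int_s^{s+t}e^{i\lambda\psi(u/L)}\,du+O(1).
\]
Hence there are $t_0,\tau>0$ such that, for all large $L$, we have $|c_\lambda|>2$ if $t_0\leq t\leq\tau L$ or $t\geq L/2$, and $|c_\lambda|>1/2$ if $1\leq t\leq t_0$. The infimum of $|c_\lambda(s,t)|$ over $t\geq\tau L$ is continuous in $\lambda$. It exceeds $2$ for $\lambda=0$, and it vanishes for $\lambda=1$ because of the crossing. Let $\lambda$ be the least parameter for which it equals $1$, attained at $(s,t)$, and let $\lambda'<\lambda$ be the largest parameter with $|c_{\lambda'}(s,t)-c_\lambda(s,t)|=1/4$. Then $\lambda-\lambda'\to0$ as $L\to\infty$. Otherwise we would obtain in the limit an interval $I$ of positive length such that the non-zero entire function $z\mapsto\int_Ie^{iz\psi}$ vanishes on a real interval.

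Let $\theta^*$ have period $2L$ and equal $\theta(s)+\lambda\psi(s/L)+\lambda'\psi(s/L-1)$ on $[0,2L]$. For large $L$ it is simple: its chords with $t\leq L/2$ are chords $c_\lambda$ or $c_{\lambda'}$, and those with $t\geq L/2$ have length at least $|v|t/3$, again by partial integration. We iterate this step, starting from $\theta_0=0$, with $L_k$ increasing so fast that $\lambda_k-\lambda_k'\to0$, $t_k\to\infty$, the derivatives $\theta_k'$ converge uniformly, and the limit $\theta$ agrees with $\theta_k$ on $[-3L_k,3L_k]$.

Let $(M,\Phi)$ be the closure of the translates of $e^{i\theta}$ under locally uniform convergence. It is a factor of an orbit closure in a circle extension of the hull of the almost periodic function $\theta'$, so it is distal and minimal. The cocycle $g(t,m)=\int_0^tm$ satisfies $|g(t,m)|\geq\min(|t|,1)/2$. The chords at $(s_k,t_k)$ and $(s_k+L_k,t_k)$ give in the limit two elements $(m',a,m)$ and $(m',a',m)$ of $\mc G_g$ with $|a'-a|=1/4$. If $(m',a'-a,m')$ belonged to $\mc G_g$, the lower bound would force $\Phi_tm'=m'$ and $g(t,m')=a'-a$ for some $t$. Then $M$ would be a periodic orbit on which $g$ grows linearly, although $|g(t_k,\cdot)|$ takes the value $1$. So $\mc G_g$ is not closed under products.

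Finally let $\phi$ be a transitive real cocycle of an irrational rotation, and put $f(z,m)=g(\phi(z),m)$ on the Rokhlin extension $\T\times M$. This cocycle is recurrent, and $\mc G_f$ consists of all $((z',m'),a,(z,m))$ with $(m',a,m)\in\mc G_g$. Hence its prolongations do not form a partition.
\end{example}

A connected Lie group has polynomial growth if and only if all operators $\operatorname{ad}Y$ have purely imaginary spectrum \cite{Gu,Je}. In every other connected Lie group, distinct generic orbit closures can meet.

\begin{example}\label{ex:exp}
Suppose that $\operatorname{ad}Y$ has an eigenvalue $\lambda$ with positive real part, and choose this real part maximal. The real and imaginary parts of an eigenvector then span an Abelian subalgebra $V$. We identify $V$ with $\R$ or $\mathbb C$ so that $\operatorname{Ad}\exp(sY)$ is multiplication by $e^{\lambda s}$, and we let $v\in V$ correspond to $1$. Since $\exp(e^{\lambda s}v)$ is conjugate to $\exp v$ and $e^{\lambda s}v\to0$ as $s\to-\infty$, we have $\exp v\neq e$.

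Let $\alpha$ be the golden mean, $q_k$ the Fibonacci numbers, and $\|\cdot\|$ the distance from $\Z$. Put
\[
\phi(x)=\sum_k\sqrt{q_k}\,\bigl(\|q_kx\|-\|q_k(x+\alpha)\|\bigr),\qquad x\in\T .
\]
The series converges uniformly. A term with $2|n|\leq q_k\leq4|n|$ shows that $\phi(n,0)\leq-c\sqrt{|n|}$ for some $c>0$. As $\phi$ has mean zero and is not a coboundary, it is transitive \cite{GH}. In the manner of Denjoy, define the bounded $V$-valued function
\[
\theta(x)=\sum_{n\in\Z}e^{\lambda\phi(n,0)}\{x-n\alpha\},
\]
where $\{\cdot\}$ is the fractional part. The jumps cancel in $\theta(x+\alpha)-e^{\lambda\phi(x)}\theta(x)$, and therefore
\[
f(x)=\exp\theta(x+\alpha)\,\exp(\phi(x)Y)\,\exp(-\theta(x))
\]
is continuous. Let $x\notin\Z\alpha$ have a dense $\phi$-orbit, and put $w=(x,\exp\theta(x))$. The orbit closure of $w$ contains $(0,\exp\theta(0^+))$ and $(0,\exp\theta(0^-))$, where $\theta(0^-)=\theta(0^+)+v$. So it meets the orbit closure of $w\exp v$. However, it does not contain $w\exp v$. That would require $\exp(\phi(n_j,x)Y)\to\exp v$, and the adjoint action on $V$ would give $\phi(n_j,x)\to0$ and $\exp v=e$.
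\end{example}

The last example has an acting group which is not compactly generated.

\begin{example}\label{ex:inf}
Let $T=\bigoplus_{i\geq1}\Z/4$ act by translations on $X=\prod_{i\geq1}\Z/4$. Let $h\colon(\Z/4)^2\to\{0,\dots,15\}$ identify $00$ with $11$, $20$ with $21$, $02$ with $12$, and nothing else. With $y=x+t$ put
\[
f(t,x)=\sum_i100^i\bigl(h(y_iy_{i+1})-h(x_ix_{i+1})\bigr).
\]
This integer vanishes only if all the terms do. The pairs $2^n1^k22\ldots$ and $2^n0^k22\ldots$ show that $\gamma_n=(2^n111\ldots,0,2^n000\ldots)$ lies in $\mc G$. On the other hand, if $(y,0,x)\in\mc G$ and $x$ begins with $2^n0^k3$, then $y_{n+k}=\dots=y_{n+1}=0$. So $\gamma_n$ is not stable, although $|\gamma_n|\to0$.
\end{example}

We call $G$ \emph{admissible} if it has closed normal subgroups $G=G_0\supset\dots\supset G_k=\{e\}$ such that each $G_{i-1}/G_i$ has arbitrarily small neighbourhoods of the identity which are invariant under conjugation by $G$. All Abelian, nilpotent, compact, or discrete l.c.s. groups are admissible. We can now state our results.

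\begin{decthm}
Let $(X,T)$ be a distal minimal compact metric flow with $T$ compactly generated, and let $f$ be a cocycle with values in an admissible group $G$. Then $X\times G$ has a partition into closed invariant sets, permuted by the right translations, with the following properties.
\begin{enumerate}
\item The part of any point is contained in its prolongation. For generic $x$ the part of $(x,a)$ is its orbit closure.
\item The graph of the partition is relatively open in $\{(w,w'):w'\in\mc D_f(w)\}$.
\item The map onto the space $\Omega$ of parts is open. This space is locally compact and locally metrisable, and the right translations induce a continuous minimal action of $G$ on it, the \emph{Mackey action}.
\end{enumerate}
\end{decthm}

\begin{mainthm}
Let $(X,T)$ be a distal minimal compact metric flow with $T$ compactly generated, and let $f$ be a real cocycle which is not a coboundary. Then there exist a group $H\in\{\R,\Z\}$, a factor $Z$ of $X$ with a transitive cocycle $\phi\colon T\times Z\to H$, a distal minimal compact metric $H$-flow $(M,\Phi)$, and a factor map $(\pi,\mu)\colon X\to Z\times M$ onto the Rokhlin extension, so that $f$ is cohomologous to
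\[
\tilde f(t,x)=g(\phi(t,\pi x),\mu x),\qquad g(h,m)=\int_0^h\rho(\Phi_sm)\,ds ,
\]
for a continuous function $\rho\colon M\to(0,\infty)$. If $H=\Z$, then the integral is a Birkhoff sum and $Z$ is finite. For every $x\in X$ we have
\begin{equation}\label{eq:prol}
\mc D_{\tilde f}(x,0)=\{(y,g(h,\mu x)):h\in H,\ \mu y=\Phi_h\mu x\},
\end{equation}
and for a residual set of $x$ this is the orbit closure of $(x,0)$.
\end{mainthm}

\begin{cor*}
\begin{enumerate}
\item For a connected Lie group $G$, the conclusion of the Decomposition Theorem holds for all flows and cocycles as above if and only if $G$ has polynomial growth.
\item For real cocycles the prolongations themselves form a partition as in the Decomposition Theorem. The Mackey actions of the real cocycles other than coboundaries are exactly the time changes, by positive continuous functions, of the distal minimal compact metric $\R$-flows.
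\end{enumerate}
\end{cor*}

\begin{remarks}
If $T$ is Abelian and $H=\Z$, then $\phi$ differs from a non-zero homomorphism $T\to\R$ by a bounded amount. The recurrence hypotheses of \cite{G1,G2} exclude this case, and we recover the representations obtained there. The cocycle $f(n,x)=n$ shows that the case $H=\Z$ is needed.

Each theorem implies that all elements of $\mc G$ near the units are stable. So by Example \ref{ex:inf} neither holds without compact generation. By Example \ref{ex:rok} the Main Theorem does not extend to $\R^2$, even for recurrent cocycles of a homeomorphism. In Example \ref{ex:curve} the space $\Omega$ is not Hausdorff, since otherwise the parts would be the prolongations. For $d\geq2$ we do not have an explicit normal form to replace the Rokhlin skew product.
\end{remarks}

The Decomposition Theorem is proved at the end of the next section, and the Main Theorem and its corollary at the end of the last one.

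\section{Prolongations in skew products of distal minimal flows}

From now on $(X,T)$ is distal and minimal, and $S$ is a compact symmetric generating set of $T$ containing the identity. We use the following results.

\begin{fact}[\cite{Fu}, \cite{Au}, \cite{Gl}]\label{fact:dist}
Orbit closures in a compact distal flow are minimal. A factor map between distal minimal compact metric flows is open, and its fibres carry a weak-$*$ continuous equivariant family of probability measures. The flow $X$ is reached from any factor by a transfinite tower of maximal isometric extensions and inverse limits. A minimal isometric extension of a flow $Y$ is a factor, over $Y$, of a minimal compact metric group extension of $Y$.
\end{fact}

\begin{fact}[\cite{MW}, Theorem 3.7]\label{fact:conn}
Let $T$ be compactly generated, let $Y$ be a factor of $X$, and let $Y'$ be the maximal isometric extension of $Y$ in $X$. Then the map $X\to Y'$ has connected fibres.
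\end{fact}

Let $X_0$ be a point, $X_1$ the space of connected components of $X$, and $X_2$ the maximal equicontinuous factor. By Fact \ref{fact:conn} the flow $X_1$ is a factor of $X_2$, so it is equicontinuous and zero-dimensional. Continuing with maximal isometric extensions and inverse limits, we obtain factors $\pi_\xi\colon X\to X_\xi$ for $0\leq\xi\leq\eta$, with $X_\eta=X$ and metrics $d_\xi$. For $1\leq\zeta<\xi$ the fibres of $X_\xi\to X_\zeta$ are connected. This connectedness will be used only in the next section.

We extend the tower by the series of $G$. For $\gamma=(y,a,x)$ we put
\begin{align*}
q_\xi(\gamma)&=(\pi_\xi y,\pi_\xi x), & |\gamma|_\xi&=d_\xi(\pi_\xi x,\pi_\xi y) &&\text{if }\xi\leq\eta,\\
q_\xi(\gamma)&=(y,aG_i,x), & |\gamma|_\xi&=d(x,y)+\min\ell(aG_i) &&\text{if }\xi=\eta+i,\ 1\leq i\leq k .
\end{align*}
Each $q_\xi$ is a morphism of groupoids with kernel $\mc K_\xi=\{\gamma:|\gamma|_\xi=0\}$. The kernels decrease from $\mc K_0=\mc P$ to the set $\mc K_{\eta+k}$ of units. The group $T$ acts on $\mc P$ by the automorphisms
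\[
\cj t\gamma=[t,\ra\gamma]\,\gamma\,[t,\so\gamma]^{-1},
\]
which preserve $\mc G$ and every $\mc K_\xi$. The function $\langle\gamma\rangle_\xi=\sup_t|\cj t\gamma|_\xi$ is invariant, symmetric, subadditive, and lower semicontinuous. The map $p_\xi(\gamma)=(\so\gamma,q_\xi\gamma)$ is equivariant for the induced action, and $p_\xi(\gamma)=p_\xi(\beta)$ means that $\gamma\beta^{-1}$ is defined and lies in $\mc K_\xi$.

\begin{lemma}\label{lem:eq}
For every $\xi>0$ and $\delta>0$ there are $\zeta<\xi$ and $\eps'>0$ such that $\langle\gamma\rangle_\xi\leq\delta$ for all $\gamma\in\mc K_\zeta$ with $|\gamma|\leq\eps'$. Moreover, if $\gamma\in\mc K_\zeta$ and $\langle\gamma\rangle_\xi<\infty$, then the orbit closure of $p_\xi(\gamma)$ is a compact distal minimal flow.
\end{lemma}

\begin{proof}
For a limit ordinal $\xi$ choose $\zeta$ so that the fibres of $X_\xi\to X_\zeta$ have diameter at most $\delta$. Otherwise let $\zeta$ be the predecessor of $\xi$, and use the isometry of the extension or the invariant neighbourhoods in $G_{i-1}/G_i$. For $\xi\leq\eta$ the orbit closure lies in the distal flow $X\times X_\xi^2$. For $\xi=\eta+i$ it is a compact subset of $X\times G_{i-1}/G_i$, with $T$ acting by conjugation in the second coordinate. This action is distal, again because of the invariant neighbourhoods.
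\end{proof}

Let $\mc M$ be the set of all $\kappa\in\mc G$ with $\kappa\mc G\cup\kappa^{-1}\mc G\subset\mc G$. It is a groupoid which contains every $[t,x]$, and $\mc M\mc G\mc M=\mc G$. We put
\[
\mc G_\xi=\mc G\cap\mc K_\xi,\qquad\mc M_\xi=\mc M\cap\mc K_\xi,\qquad\|\gamma\|_\xi=\inf\{|\kappa\gamma|:\kappa\in\mc M_\xi\}.
\]

\begin{defi}
An ordinal $\xi\leq\eta+k$ is \emph{good} if there is an $\eps>0$ with the following two properties.
\begin{itemize}
\item[(a)] If $\kappa\in\mc G_\xi$, $|\kappa|\leq\eps$, and $x_j\to\so\kappa$, then there are $\kappa_j\in\mc G_\xi$ with $\so\kappa_j=x_j$ and $\kappa_j\to\kappa$.
\item[(b)] If $\omega\in\mc K_\xi$, $\sup_t\|\cj t\omega\|_\xi<\eps$, and $\inf_t\|\cj t\omega\|_\xi=0$, then $\omega\in\mc G$.
\end{itemize}
\end{defi}

Property (a) for $\xi=0$ is our goal. Property (b) expresses distality transversally to $\mc G_\xi$, and it is needed to carry the induction.

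\begin{proposition}\label{prop:good}
The ordinal $0$ is good. In particular, all elements of $\mc G$ of sufficiently small size are stable.
\end{proposition}

\begin{proof}
The ordinal $\eta+k$ is trivially good. So it suffices to find a good $\zeta<\xi$ whenever $\xi>0$ is good. Let $\eps$ be a constant for $\xi$. We drop the index $\xi$ from $\|\cdot\|_\xi$, $\langle\cdot\rangle_\xi$, and $p_\xi$.

By (a) and Lemma \ref{lem:gen}, every $\kappa\in\mc G_\xi$ with $|\kappa|\leq\eps$ lies in $\mc M_\xi$. Therefore
\begin{equation}\label{eq:lift}
\gamma_j\to\gamma,\quad\kappa\in\mc G_\xi,\quad|\kappa|<\eps\quad\Longrightarrow\quad\kappa_j\gamma_j\to\kappa\gamma\ \text{ for suitable }\kappa_j\in\mc M_\xi ,
\end{equation}
and in particular
\begin{equation}\label{eq:zero}
\gamma_j\to\gamma\in\mc G_\xi,\quad|\gamma|<\eps\quad\Longrightarrow\quad\|\gamma_j\|\to0 .
\end{equation}
By the compactness of $S$ there is an $r\in(0,\eps/8]$ such that $|\gamma|\leq r$ implies $|\cj\sigma\gamma|\leq\eps/8$ for all $\sigma\in S$. By \eqref{eq:zero} and compactness there is a $\delta>0$ such that
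\begin{equation}\label{eq:corr}
\gamma\in\mc G,\quad|\gamma|\leq\eps/2,\quad|\gamma|_\xi\leq2\delta\quad\Longrightarrow\quad\|\gamma\|<r .
\end{equation}
Choose $\zeta<\xi$ and $\eps'\leq r$ for this $\delta$ by Lemma \ref{lem:eq}, and consider the compact symmetric set
\[
\mc B=\{\gamma\in\mc G_\zeta:|\gamma|\leq r,\ \langle\gamma\rangle\leq2\delta\}.
\]

\emph{Step 1. For composable $\gamma,\beta\in\mc B$ and $t\in T$ there are $\kappa,\kappa'\in\mc M_\xi$ with $\kappa\,\cj t\beta\in\mc B$ and $\kappa'\,\cj t\gamma\,\kappa^{-1}\in\mc B$.}

The new pair is again a composable pair in $\mc B$, so by induction on the word length we may assume that $t=\sigma\in S$. Multiplication by $\mc M_\xi$ preserves $\mc G_\zeta$ and $\langle\cdot\rangle$. By \eqref{eq:corr} there is a $\kappa$ with $\kappa\,\cj\sigma\beta\in\mc B$, and then $|\kappa|\leq\eps/4$. Now \eqref{eq:corr} applies to $\cj\sigma\gamma\,\kappa^{-1}$ and gives $\kappa'$.

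It follows that the compact set $p(\mc B)$ is $T$-invariant, and that $\|\cj t(\gamma\beta)\|\leq2r$ for all $t$.

\emph{Step 2. If $\gamma,\beta\in\mc B$ and $\omega=\gamma\beta\in\mc K_\xi$, then $\omega\in\mc G$.}

Suppose that this fails. By (b), every counterexample satisfies $c=\inf_t\|\cj t\omega\|>0$. Apply Step 1 with elements $t_j$ for which $t_j\so\omega$ converges to a generic point, and pass to a limit of the resulting pairs. By \eqref{eq:zero} the limit is again a counterexample. So we may assume that $\so\omega$ is generic.

Next choose $t_j$ so that $t_j\so\gamma$ converges to a generic point, and apply Step 1 to $\gamma$ and to $\beta^{-1}$ separately. This gives $\gamma_j,\beta_j\in\mc B$ with $\so\gamma_j=t_j\so\gamma$ and $\gamma_j\beta_j\in\mc M_\xi\,\cj{t_j}\omega\,\mc M_\xi$. We may assume that both sequences converge. The limit of $\gamma_j$ is stable, so the limit of $\gamma_j\beta_j$ lies in $\mc G_\xi$ by Lemma \ref{lem:gen}. By \eqref{eq:zero} there are thus $t\in T$ and $\kappa,\kappa'\in\mc M_\xi$ such that, with $\nu=\cj t\omega$,
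\[
\vartheta=\kappa'\nu\kappa\qquad\text{satisfies}\qquad|\vartheta|<\min(c,r).
\]
The point $z=\so\nu$ is generic, so $\kappa^{-1}=\lim[u_j,z]$ for some $u_j\in T$. By Step 1 there are $\kappa_j\in\mc M_\xi$ such that $\nu_j=\kappa_j\,\cj{u_j}\nu$ has size at most $2r$, and we may assume that $\nu_j\to\nu'$. The elements
\[
\nu_j\,[u_j,z]\,\nu^{-1}\kappa'^{-1}=\kappa_j\,[u_j,\ra\nu]\,\kappa'^{-1}
\]
lie in $\mc G$ and converge to $\nu'\vartheta^{-1}$. Hence $\vartheta\nu'^{-1}$ lies in $\mc G_\xi$ and has size at most $3r<\eps$. By \eqref{eq:lift} there are $\lambda_j\in\mc M_\xi$ with $\lambda_j\nu_j\to\vartheta$. Thus $\|\cj{u_jt}\omega\|<c$ for large $j$, a contradiction.

\emph{Step 3. Every $\gamma\in\mc B$ has the property in \textup{(a)} with $\zeta$ in place of $\xi$.}

Let $x_j\to\so\gamma$. The orbit closure of $p(\gamma)$ lies in $p(\mc B)$, and its projection onto $X$ is open by Lemma \ref{lem:eq} and Fact \ref{fact:dist}. So there are $\beta_j\in\mc B$ with $\so\beta_j=x_j$ and $p(\beta_j)\to p(\gamma)$. If a subsequence converges to $\beta$, then $\gamma\beta^{-1}\in\mc G_\xi$ by Step 2. By \eqref{eq:lift} there are $\kappa_j\in\mc M_\xi$ with $\kappa_j\beta_j\to\gamma$ along this subsequence, and $\kappa_j\beta_j\in\mc G_\zeta$. As every subsequence has a convergent subsequence, the claim follows.

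Thus (a) holds for $\zeta$ with the constant $\eps'$, and $\mc B\subset\mc M_\zeta$.

\emph{Step 4. Property \textup{(b)} holds for $\zeta$.}

Choose $\eps''\in(0,\eps']$ so that $|\gamma|\leq\eps''$ implies $|\cj\sigma\gamma|\leq\eps'$ for all $\sigma\in S$. Let $\omega\in\mc K_\zeta$ satisfy $\sup_t\|\cj t\omega\|_\zeta<\eps''$ and $\inf_t\|\cj t\omega\|_\zeta=0$. Let $\mc O$ be the set of elements of size less than $\eps''$ in $\bigcup_t\mc M_\zeta\,\cj t\omega$. It meets every set $\mc M_\zeta\,\cj t\omega$, and $\langle\cdot\rangle\leq\delta$ on $\mc O$. We may assume that $\omega\in\mc O$. We claim:
\begin{quote}
$(*)$ Let $\nu,\nu'\in\mc O$ with $\nu'\in\mc M_\zeta\,\cj t\nu$, and let $\beta\in\mc B$ with $\langle\beta\nu\rangle\leq\delta$. Then there is a $\beta'\in\mc B$ with $\beta'\nu'\in\mc M_\xi\,\cj t(\beta\nu)$.
\end{quote}
By induction on the word length it suffices to treat $t=\sigma\in S$. Write $\nu'=\lambda\,\cj\sigma\nu$ with $\lambda\in\mc M_\zeta$, so that $|\lambda|\leq2r$. The element $\beta_0=\cj\sigma\beta\,\lambda^{-1}$ lies in $\mc G_\zeta$ and has size at most $\eps/2$. Since $\beta_0\nu'=\cj\sigma(\beta\nu)$, we have $\langle\beta_0\rangle\leq2\delta$. Now \eqref{eq:corr} gives $\beta'\in\mc B\cap\mc M_\xi\beta_0$, which proves $(*)$.

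Choose $\omega_j\in\mc O\cap\mc M_\zeta\,\cj{t_j}\omega$ with $|\omega_j|\to0$. Apply $(*)$ to $\nu=\omega_j$, $\nu'=\omega$, $t=t_j^{-1}$, and a unit $\beta$. We get $\beta_j\in\mc B$ with
\[
|\cj{t_j}(\beta_j\omega)|_\xi=|\omega_j|_\xi\to0 .
\]
Therefore $t_jp(\omega^{-1})$ and $t_jp(\beta_j)$ have a common cluster point, and the orbit closure of $p(\omega^{-1})$ meets $p(\mc B)$. This orbit closure is minimal, so it is contained in $p(\mc B)$. Hence there is a $\beta\in\mc B$ with $\beta\omega\in\mc K_\xi$.

Now apply $(*)$ to $\nu=\omega$ and this $\beta$. It shows that $\|\cj t(\beta\omega)\|\leq2r<\eps$ for all $t$. For $\nu'=\omega_j$ it gives $\beta_j'\in\mc B$ with $\beta_j'\omega_j\in\mc M_\xi\,\cj{t_j}(\beta\omega)\subset\mc K_\xi$. Since $|\omega_j|\to0$, all cluster points of $\beta_j'\omega_j$ lie in $\mc B\cap\mc K_\xi$, and \eqref{eq:zero} yields $\|\cj{t_j}(\beta\omega)\|\to0$. By (b) for $\xi$ we have $\beta\omega\in\mc G$, and $\omega\in\mc G$ follows from $\beta\in\mc M$. So $\zeta$ is good with the constant $\eps''$.
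\end{proof}

Fix any $\eps>0$ such that all elements of $\mc V=\{\gamma\in\mc G:|\gamma|<\eps\}$ are stable. Let $\mc R\subset\mc M$ be the groupoid generated by $\mc V$ and all $[t,x]$, and write $\mc R_x$ for the set of its elements with source $x$.

\begin{lemma}\label{lem:R}
The set $\mc R$ is open in $\mc G$, and all its elements are stable. Each $\mc R_x$ is closed, and for generic $x$ it contains every element of $\mc G$ with source $x$.
\end{lemma}

\begin{proof}
If $\kappa\in\mc R$ and $x_j\to\so\kappa$, then there are $\kappa_j\in\mc R_{x_j}$ with $\kappa_j\to\kappa$. Indeed, this holds for the generators and passes to products. If $\gamma_j\in\mc G$ converges to $\kappa$, take such $\kappa_j$ for $x_j=\so\gamma_j$. Then $\gamma_j\kappa_j^{-1}\in\mc V$ for large $j$, so $\mc R$ is open. If $\kappa_j\in\mc R_x$ converges to $\gamma$, then $\gamma\kappa_j^{-1}\in\mc V$ for large $j$, so $\mc R_x$ is closed. The last assertion follows.
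\end{proof}

\begin{proof}[Proof of the Decomposition Theorem]
Let the part of $(x,a)$ be $\{(y,ba):(y,b,x)\in\mc R\}$. By Lemma \ref{lem:R} these sets form a partition into closed invariant sets, permuted by the right translations, which satisfies (i) and (ii) and has an open quotient map. On a sufficiently small open set $W\subset X\times G$, two points lie in the same part if and only if one lies in the prolongation of the other. So the equivalence relation on $W$ has a closed graph, and the image of $W$ is Hausdorff, locally compact, and second countable. The action of $G$ on $\Omega$ is continuous because the quotient map is open. It is minimal because $T\times G$ acts minimally on $X\times G$.
\end{proof}

\section{Real cocycles of distal minimal flows}

For real values the local result of the last section becomes global. The reason is that two half-lines which point in the same direction overlap.

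\begin{proposition}\label{prop:real}
For a real cocycle we have $\mc R=\mc G$. Thus $\mc G$ is a groupoid, all its elements are stable, and it is generated by the elements $[t,x]$ together with any neighbourhood of the units.
\end{proposition}

\begin{proof}
If $f$ is a coboundary, then $\mc G$ is a copy of $X\times X$. In this case $\mc R$ is an equivalence relation on $X$ with open invariant classes, and so $\mc R=\mc G$. Assume now that $f$ is unbounded along every orbit. Let $c$ bound the absolute values of the values on $\mc V$ and of $f$ on $S\times X$. Let $I_x$ be the convex hull of the values on $\mc R_x$. Every point of $I_x$ is within $c$ of such a value. The elements of $\mc G\setminus\mc R$ with values in $[-c,c]$ form a compact set without generic sources. Let $U\neq\emptyset$ be an open set which contains none of their sources.

We show first that \emph{$\gamma=(y,a,x)\in\mc G$ lies in $\mc R$ if $I_x$ and $I_y$ are both unbounded below.} By minimality, any point can be moved into $U$ by one of finitely many elements of $T$. So there is a $\kappa\in\mc R_x$ with range in $U$ and value $a'<a$. Choose $\kappa'\in\mc R_y$ with value within $c$ of $a'-a$. Then $\kappa'\gamma\kappa^{-1}\in\mc G$ has its source in $U$ and its value in $[-c,c]$. Hence it lies in $\mc R$, and so does $\gamma$.

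It remains to show that $I_x=\R$ for all $x$. By symmetry, suppose that $I_x$ is bounded above by some $b$. Then it is unbounded below. The cocycle takes arbitrarily large positive values, so by minimality the points $x'$ with $\sup_tf(t,x')>b+1$ are dense. Choose such points $x_j\to x$, and words $t_j$ in $S$ along which $f(\cdot,x_j)$ exceeds $b+1$ for the first time at the last letter. We may assume that $[t_j,x_j]\to\gamma=(y,a,x)$. Since $a>b$, we have $\gamma\notin\mc R$, and therefore $I_y$ is bounded below.

It follows that the set $K$ of elements of $\mc R_y$ with non-positive value is compact. Let $W$ be a compact neighbourhood of $K$ in $\mc R$. Reading $t_j$ backwards gives a chain of elements of $\mc R$ with source $t_jx_j$ and non-positive values, which leads from a unit to $[t_j,x_j]^{-1}$. For large $j$ it starts in $W$ and ends outside $W$. Its first element outside $W$ lies in the compact subset $\{[\sigma,\ra\kappa]\kappa:\sigma\in S,\ \kappa\in W\}$ of $\mc R$. A cluster point of these elements belongs to $K$ but not to the interior of $W$, a contradiction.
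\end{proof}

We call two real cocycles of $X$ \emph{equivalent} if they have the same null sequences. In the language of \cite{G2}, each is relatively trivial with respect to the other. Cohomologous cocycles are equivalent, and equivalent cocycles of a factor remain equivalent on $X$.

\begin{lemma}\label{lem:iso}
If $f$ and $h$ are equivalent, then $(tx,h(t,x),x)\mapsto(tx,f(t,x),x)$ extends to an isomorphism $\mc G_h\to\mc G_f$ of topological groupoids.
\end{lemma}

\begin{proof}
Let $\mc R'\subset\mc G'$ be the sets of Lemma \ref{lem:R} for the $\R^2$-valued cocycle $(h,f)$, and let $P\colon\mc R'\to\mc G_h$ be the projection. By symmetry it suffices to show that $P$ is a homeomorphism. By equivalence and approximation, $|P\gamma_j|\to0$ implies $|\gamma_j|\to0$, and every sufficiently small element of $\mc G_h$ is the image of a small element of $\mc G'$. So $P$ is onto by Proposition \ref{prop:real}. If $P\gamma_j\to P\gamma$, choose $\kappa_j\to\gamma$ in $\mc R'$ with $\so\kappa_j=\so\gamma_j$. Then $|P(\gamma_j\kappa_j^{-1})|\to0$, and hence $\gamma_j\to\gamma$. This proves both injectivity and the continuity of the inverse.
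\end{proof}

The next two lemmas adapt arguments of \cite{G1,G2} to non-Abelian groups.

\begin{lemma}\label{lem:null}
Let $h,h'$ be real cocycles of a minimal flow $Z$, and let $\tilde Z$ be a minimal compact metric extension of $Z$. If on $\tilde Z$ the cocycle $h'$ is bounded along every null sequence of $h$, then on $Z$ every null sequence of $h$ is a null sequence of $h'$.
\end{lemma}

\begin{proof}
Otherwise, after inverting if necessary, there is a null sequence $(t_j,z_j)$ of $h$ with $z_j$ convergent and $h'(t_j,z_j)>2c>0$. For fixed $u\in T$ the sequence $(ut_ju^{-1},uz_j)$ is null for $h$, and eventually $h'>c$ along it. So every non-empty open set $V$ contains points $z$ and $tz$ with $|h(t,z)|$ as small as we like and $h'(t,z)>c$. These conditions persist on an open set $V'\subset V$ of points $z$. Repeating the argument inside $V'$ and composing, we can replace $c$ by any multiple of $c$. By Baire's theorem there are thus $z$ and $u_j$ with $u_jz\to z$, $h(u_j,z)\to0$, and $h'(u_j,z)\to\infty$. Lift $z$ to $\tilde z$, and pass to a subsequence along which $u_j\tilde z$ converges and $h'(u_{j+1},z)-h'(u_j,z)\to\infty$. Then $(u_{j+1}u_j^{-1},u_j\tilde z)$ contradicts the hypothesis.
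\end{proof}

For a real cocycle $h$ the \emph{essential range} $E(h)=\{a:(x,a,x)\in\mc G_h\}$ does not depend on $x$, by minimality. It is a closed subgroup of $\R$ by Proposition \ref{prop:real}. If $E(h)=\R$, then the points over a generic $x$ have dense orbits, and $h$ is transitive.

\begin{lemma}\label{lem:desc}
Let $h$ be a real cocycle of $X_\xi$ with $1<\xi\leq\eta$ and $E(h)\neq\R$. Then $h$ is equivalent to a cocycle defined on $X_\zeta$ for some $1\leq\zeta<\xi$.
\end{lemma}

\begin{proof}
Choose a positive $r\notin E(h)$. By compactness there is an $\eps>0$ such that $|h(t,x)|\neq r$ whenever $d_\xi(tx,x)<\eps$. If $\xi=\zeta+1$, let $\tilde Z$ be a compact group extension of $X_\zeta$ which has $X_\xi$ as a factor. If $\xi$ is a limit ordinal, put $\tilde Z=X_\xi$ and choose $\zeta\geq1$ so that the fibres of $X_\xi\to X_\zeta$ have diameter less than $\eps/3$. Let $h'$ be the cocycle of $X_\zeta$ obtained by integrating $h$ over these fibres, with the measures of Fact \ref{fact:dist}.

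Suppose that $t_j$ moves $\tilde z_j\in\tilde Z$ by a distance tending to zero, and let $F_j\subset X_\xi$ be the fibre over the image of $\tilde z_j$ in $X_\zeta$. For large $j$ the element $t_j$ moves every point of $F_j$ by less than $\eps$. In the first case this holds because the compact group acts equicontinuously by automorphisms. Since $F_j$ is connected, $h(t_j,F_j)$ is an interval which avoids $\pm r$. It contains the values of both $h$ and $h'$ at $(t_j,\tilde z_j)$. So if one of these values tends to zero, the other is bounded. By Lemma \ref{lem:null} the cocycles $h$ and $h'$ are equivalent on $X_\xi$.
\end{proof}

At the bottom of the tower, connectedness is replaced by counting.

\begin{lemma}\label{lem:zero}
Let $h$ be a real cocycle of $X_1$ with $E(h)\neq\R$ which is not a coboundary. Then $h$ is equivalent to a transitive $\Z$-valued cocycle of a finite factor.
\end{lemma}

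\begin{proof}
Choose $r>0$ with $E(h)\cap[-3r,3r]=\{0\}$. There is a non-empty clopen set $U\subset X_1$ such that no element of $\mc G_h$ with source and range in $U$ has a value $a$ with $r\leq|a|\leq3r$. For $x\in U$ consider the closed set
\[
P_x=\{a:(y,a,x)\in\mc G_h\text{ for some }y\in U\}.
\]
Since $\mc G_h$ is a groupoid, $P_x$ splits into clusters of diameter at most $r$ which are at least $3r$ apart, and $P_x=a+P_y$ for $(y,a,x)\in\mc G_h$ with $y\in U$. Let $n(y,a,x)$ be the signed number of steps from the cluster of $0$ to the cluster of $a$ in $P_x$. Then $n$ is additive. As $\mc G_h$ is closed and all its elements are stable, the clusters in a bounded window vary continuously with $x$. So $n$ is locally constant.

Choose a locally constant map $u\colon X_1\to T$ with $u(x)x\in U$, and put
\[
\phi(t,x)=n\bigl([u(tx)\,t\,u(x)^{-1},u(x)x]\bigr).
\]
This is a continuous $\Z$-valued cocycle. Suppose that $d_1(t_jx_j,x_j)\to0$. Then $u(t_jx_j)=u(x_j)$ for large $j$, and the value of the element in brackets differs from $h(t_j,x_j)$ by $o(1)$. All finite cluster points of $h(t_j,x_j)$ lie in $E(h)$. So $\phi(t_j,x_j)=0$ eventually if and only if $h(t_j,x_j)\to0$, and $\phi$ is equivalent to $h$.

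By the compactness of $S$ and equicontinuity, $X_1$ has an invariant finite clopen partition on whose atoms all $\phi(\sigma,\cdot)$ with $\sigma\in S$ are constant. So $\phi$ is defined on a finite factor $Z$. On the stabiliser of a point of $Z$ it is a homomorphism onto some group $N\Z$, and subtracting a coboundary makes all values lie in $N\Z$. By Lemma \ref{lem:iso} the set $\mc G_\phi$ is not compact, so $N\neq0$. Division by $N$ gives the required cocycle.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $\xi\geq1$ be the least ordinal such that $f$ is equivalent to a real cocycle defined on $X_\xi$. By Lemma \ref{lem:iso} this cocycle is not a coboundary. Either it is transitive, or $\xi=1$ by Lemma \ref{lem:desc}, and then Lemma \ref{lem:zero} applies. In both cases $f$ is equivalent to $\phi\circ\pi$, where $\pi\colon X\to Z$ is a factor map and $\phi$ is a transitive cocycle of $Z$ with values in $H=\R$, or in $H=\Z$ with $Z$ finite.

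By Proposition \ref{prop:real} the set $\mc H=\mc G_{\phi\circ\pi}\subset X\times H\times X$ is a closed groupoid. The transitivity of $\phi$, the openness of $\pi$, and the compactness of $X$ show that for all $x\in X$, $z\in Z$, and $h\in H$ there is a $y$ with
\begin{equation}\label{eq:onto}
\pi y=z\quad\text{and}\quad(y,h,x)\in\mc H .
\end{equation}
Let $\mu\colon X\to M$ be the quotient by the closed equivalence relation $\{(y,x):(y,0,x)\in\mc H\}$, and define $\Phi_h\mu x=\mu y$ for $(y,h,x)\in\mc H$. This is a well-defined action of $H$ on the compact metrisable space $M$. It is continuous because $\mc H$ is closed, and
\[
\mc H=\{(y,h,x):\mu y=\Phi_h\mu x\}.
\]
In particular $\mu(tx)=\Phi_{\phi(t,\pi x)}\mu x$. By \eqref{eq:onto} the map $(\pi,\mu)$ is onto, so it is a factor map onto the Rokhlin extension. Hence $\mu$ is open and $M$ is minimal. If $m,m'$ are proximal in $M$ and $z$ has a dense $\phi$-orbit, then $(z,m)$ and $(z,m')$ are proximal in the distal flow $Z\times M$. So $M$ is distal.

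Let $F\colon\mc H\to\R$ be the value of the image under the isomorphism $\mc H\to\mc G_f$ of Lemma \ref{lem:iso}. It is continuous, additive, and proper, and it extends $f$. The function
\[
b(y)=\max\{F(y,0,x):\mu x=\mu y\}
\]
is continuous because $\mu$ is open, and $F(y,0,x)=b(y)-b(x)$ whenever $\mu x=\mu y$. Therefore $F(y,h,x)-b(y)+b(x)$ depends only on $(h,\mu x)$. It defines a continuous proper cocycle $g$ of $M$, and
\[
f(t,x)=g(\phi(t,\pi x),\mu x)+b(tx)-b(x).
\]
Since $\mc G_f$ is the image of $\mc H$, formula \eqref{eq:prol} holds, and it is not affected by adding a coboundary of $M$ to $g$.

By properness, the sign of $g(h,m)$ is independent of $h$ for large $h$, and it is a continuous invariant function of $m$. So it is constant. Replacing $\phi$ by $-\phi$ and $\Phi_h$ by $\Phi_{-h}$ if necessary, we obtain $\rho=g(h_0,\cdot)/h_0>0$ for some $h_0>0$. With $b'(m)=h_0^{-1}\int_0^{h_0}g(s,m)\,ds$ the cocycle identity gives
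\[
\int_0^h\rho(\Phi_sm)\,ds=g(h,m)+b'(\Phi_hm)-b'(m),
\]
and the same holds with sums if $H=\Z$. So $g$ can be brought into the stated form. The last assertion follows from Lemma \ref{lem:gen}.
\end{proof}

\begin{proof}[Proof of the Corollary]
(i) Necessity is shown by Example \ref{ex:exp}. For sufficiency we prove by induction on the dimension that a connected Lie group $G$ of polynomial growth is admissible. Let $L$ be a closed connected normal subgroup of least positive dimension. Its radical, the closure of its commutator subgroup, and its maximal torus in the Abelian case are normal in $G$. So $L$ is semisimple, a torus, or a vector group on which $G$ acts irreducibly.

In the first case the Killing form of $L$ is negative definite, because all spectra are imaginary. In the second case $G$ acts trivially. In the third case the Lie algebra of $G$ acts through the sum of a semisimple algebra and a centre of semisimple operators. As the spectra are imaginary, the image of $G$ is relatively compact. In each case $G$ preserves an inner product on the Lie algebra of $L$, and the exponentials of small balls are invariant neighbourhoods. The induction hypothesis applies to $G/L$.

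(ii) The first assertion is Proposition \ref{prop:real}. By \eqref{eq:prol} and the openness of $\mu$, the space $\Omega$ is the quotient of $M\times\R$ by the action $h(m,a)=(\Phi_hm,a+g(h,m))$ of $H$. For $H=\R$ the set $M\times\{0\}$ meets every orbit exactly once, and up to time reversal the Mackey action is the time change of $\Phi$ by $\rho$. For $H=\Z$ it is, up to time reversal, the suspension of $\Phi_1$ under $\rho$. This is a time change of the distal minimal suspension under the constant function $1$. Conversely, every time change of a distal minimal $\R$-flow arises in this way from $T=\R$, $X=M$, and $f=g$.
\end{proof}

\end{document}
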